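\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,braket,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Product indices of perturbations of CES]{All product indices of perturbations of completely entangled subspaces, and the growth of the largest index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product index of a subspace of a multipartite quantum system is the number of pure product states in it. Sengupta and Singh [arXiv:2402.14697] computed it for certain spaces obtained by adjoining a product vector to a completely entangled subspace of maximal dimension. We find all the values that such perturbations can have. In $\C^{d_1}\otimes\cdots\otimes\C^{d_k}$ the finite values are precisely $1,2,\dots,\delta$, where $\delta=(\sum_j(d_j-1))!/\prod_j(d_j-1)!$. Next we show that the largest finite product index of a $t$-dimensional subspace is $\exp(\Theta(\sqrt t))$, with constants independent of the number of parties and of the local dimensions. This answers a question of Liss, Mor and Winter [Lett. Math. Phys. 114, 86 (2024)] up to the constant in the exponent. Together, the two results show that the least dimension of a subspace with exactly $\tau$ product states has order $(\log\tau)^2$.

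\medskip
\noindent{\bf MSC Classification:} 81P40, 15A69, 14N05, 05A17.

\noindent{\bf Keywords:} Quasi-completely entangled subspaces; product index; Parthasarathy space; unextendible product bases; linear sections of Segre varieties.
\end{abstract}
\maketitle

\section{Introduction, Basic Notation and Terminology}\label{s1}

A completely entangled subspace acquires product vectors as soon as one is adjoined to it, and it may acquire many more than the one adjoined. We ask which numbers can arise in this way, and how large the number can be in a subspace of given dimension.

Let $k\ge2$ and $\cH=\cH_1\otimes\cdots\otimes\cH_k$, where $\cH_j=\C^{d_j}$ and $d_j\ge2$. Put
\[
a_j=d_j-1,\quad n=\sum_j a_j,\quad N=n+1,\quad D=\prod_j d_j,\quad
\delta=\frac{n!}{a_1!\cdots a_k!}.
\]
Product vectors are non-zero and are counted up to scalar multiples. They make up the Segre variety $X=\PP(\cH_1)\times\cdots\times\PP(\cH_k)\subset\PP(\cH)$, which has dimension $n$ and degree $\delta$ \cite{Ha}. A \emph{form} is a linear functional on $\cH$, that is, a multilinear function of the $k$ factors. A property holds for a \emph{general} choice if it holds on a non-empty Zariski open set.

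\subsection{Completely entangled subspaces and unextendible product bases}
A subspace without product vectors is a \emph{completely entangled subspace} (CES). An orthonormal set of product vectors whose orthogonal complement is a non-zero CES is an \emph{unextendible product basis} (UPB) \cite{Be}.

\begin{known}[\cite{Wa,Pa}, {\cite[I.7.2]{Hs}}]\label{A}
The largest dimension of a CES in $\cH$ is $D-N$. A subspace of dimension greater than $D-N+1$ contains infinitely many product vectors.
\end{known}

We call a CES of dimension $D-N$ \emph{maximal}. Explicit ones are given in \cite{Pa,Bh}.

\subsection{Quasi-completely entangled subspaces}
We use the terminology of \cite{SS}.

\begin{defin}
A subspace $T$ is a \emph{quasi-completely entangled subspace} (QCES) if it contains only finitely many product vectors. Their number $\tau$ is its \emph{product index}. A \emph{perturbation} of a CES $\cS$ is a space $\cS+\C\ket\xi$, where $\ket\xi\in\cS^\perp$ is a product vector.
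\end{defin}

The separable states supported in a QCES form a polytope with $\tau$ vertices. Boyer, Liss and Mor \cite{BLM} and Liss, Mor and Winter \cite{LMW} described the separable states in subspaces of dimension two and three. The latter authors asked how large $\tau$ can be for a given $t=\dim T$; see also \cite[\S1.3]{SS}.

Sengupta and Singh \cite{SS} computed the product index of perturbations of maximal CES in several cases. They obtained $6$ for the complements of the TILES UPB and of the three-qubit UPB of \cite{Be}. For Parthasarathy's space perturbed by a van der Monde vector they treated $\C^2\otimes\C^d$, two qutrits and systems of qubits, and found the values $1$, $3$, $d-1$ and $d$.

A general subspace of dimension $D-N+1$ has product index $\delta$ \cite{WS}, and no finite index is larger; see \cite{CD2,Na} for the bipartite case. The closest earlier result on the intermediate values that we know is due to Chen and {\DJ}okovi\'c \cite{CD1}. They showed that five-dimensional subspaces of two qutrits realise all of $1,\dots,6$, and even every pattern of intersection multiplicities. Our first result determines the values in every system.

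\begin{theorem}\label{main1}
The finite product indices of perturbations of maximal CES in $\cH$ are precisely the integers $1,2,\dots,\delta$. Each of them is attained with $\ket\xi=\ket{0\cdots0}$.
\end{theorem}

The bound $\delta$ depends on the ambient system. Since $X$ is cut out by quadrics, B\'ezout's theorem also gives $\tau\le2^{t-1}$, and this is the only bound in terms of $t$ alone, valid in all systems, that we know from the literature. For symmetric bipartite subspaces the question becomes one about finite intersections of quadrics, which is the subject of the Eisenbud--Green--Harris conjecture \cite{EGH}. A proof of the algebraic form of that conjecture has been announced in \cite{OA}; we do not use it. Our second result covers all subspaces of all systems. A product vector in $T$ is \emph{isolated} if it is an isolated point of $\PP(T)\cap X$.

\begin{theorem}\label{main2}
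A subspace of dimension $t$ in any multipartite system has at most $\exp(\gamma\sqrt{t-1})$ isolated product vectors, where
\[
\gamma=2\pi(1+\sqrt2)\sqrt{2/3}<12.4 .
\]
For bipartite systems one may take $\gamma=2\pi\sqrt{2/3}<5.14$.
\end{theorem}

The order $\sqrt t$ of the exponent is optimal, by Corollary \ref{growth}.

\subsection{Polynomial representation and tools from geometry}
As in \cite{Wa,SS}, we identify $\C^{a+1}$ with the space $P_a$ of polynomials in $z$ of degree at most $a$, by $\ket s\mapsto z^s$. The degree of a projective or affine algebraic set means the sum of the degrees of its irreducible components. We need three standard results.

\begin{known}[B\'ezout, {\cite[Lecture 18]{Ha}}]\label{B}
Let $Y$ be a projective variety of pure dimension $e$. If $e$ linear forms have finitely many common zeros on $Y$, then they have at most $\deg Y$. Equality holds if the intersection is transversal and lies in the smooth locus of $Y$.
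\end{known}

\begin{known}[\cite{He}]\label{C}
For algebraic subsets $V,W$ of an affine space, $\deg(V\cap W)\le\deg V\cdot\deg W$.
\end{known}

\begin{known}[{\cite[Chapter 3]{GR}}]\label{D}
Let $Y$ have pure dimension $e$, let $\psi:Y\to\C^e$ be holomorphic, and let $y$ be isolated in its fibre. Then $y$ has arbitrarily small neighbourhoods on which $\psi$ is open and has finite fibres.
\end{known}

\section{Perturbations related to UPBs and to Parthasarathy's space}\label{s2}

We first extend the two families of \cite{SS} to all dimensions. The arguments are elementary, and they show that these families reach only special values of the index.

\subsection{UPB related set-up}
The next proof is the usual partition argument for UPBs \cite{Be,AL}.

\begin{theorem}\label{upb}
Let $\ket{\psi_1},\dots,\ket{\psi_N}$ be a UPB with $N$ members and orthogonal complement $\cS$. Then $\cS+\C\ket{\psi_1}$ has product index $\delta$.
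\end{theorem}
\begin{proof}
Suppose that a non-zero vector of $\cH_j$ is orthogonal to the $j$-th factors of $d_j$ members. Share out the other $N-d_j$ members, giving $a_l$ of them to each party $l\ne j$. Each such party has a non-zero vector orthogonal to its factors of those members. This produces a product vector in $\cS$, which is impossible. So any $d_j$ of the $j$-th factors are linearly independent.

Now $\cS+\C\ket{\psi_1}=\{\ket{\psi_2},\dots,\ket{\psi_N}\}^\perp$. A product vector in this space is orthogonal to each of these $n$ members at some party, and to at most $a_j$ of them at party $j$. It therefore partitions them into sets of sizes $a_1,\dots,a_k$. Each of the $\delta$ ordered partitions comes from exactly one product vector.
\end{proof}

\subsection{Set-up related to Parthasarathy's space}
Let $M:\cH\to P_n$ be the linear map $p_1\otimes\cdots\otimes p_k\mapsto p_1\cdots p_k$. Parthasarathy's space is $\cS_P=\ker M$ \cite{Pa,Bh}.

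\begin{theorem}\label{par}
Let $\ket\xi\notin\cS_P$, and let $e_1,\dots,e_m$ be the multiplicities of the distinct roots of $M\xi$. Here $\infty$ counts as a root of multiplicity $n-\deg M\xi$. The product index of $\cS_P+\C\ket\xi$ is the number of non-negative integer matrices with row sums $a_1,\dots,a_k$ and column sums $e_1,\dots,e_m$.
\end{theorem}
\begin{proof}
A product vector lies in this space if and only if $p_1\cdots p_k$ is a multiple of $M\xi$. Regard $p_j$ as a binary form of degree $a_j$. Up to a scalar it is determined by its multiplicities at the $m$ roots, and these give the $j$-th row of the matrix.
\end{proof}

\begin{eg}\rm
For $0\ne c\in\C$, the van der Monde vector $\ket{z_c}=\bigotimes_j\sum_{s\le a_j}c^s\ket s$ has $Mz_c=\prod_j(1-(cz)^{d_j})/(1-cz)$. If $\zeta$ is a primitive $h$-th root of unity with $h\ge2$, then $\zeta/c$ is a root of multiplicity $\#\{j:h\mid d_j\}$, and there are no other roots. This solves the consistency conditions of \cite{SS} in general. In $\C^d\otimes\C^d$ the index is the coefficient of $x^{d-1}$ in $(1+x+x^2)^{d-1}$, namely $1,3,7,19$ for $d=2,3,4,5$.
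\end{eg}

\begin{rem}\rm
\begin{enumerate}[(i)]
\item For $k$ qubits, Theorem \ref{par} gives only the numbers $k!/(e_1!\cdots e_m!)$. Theorem \ref{main1} gives every integer up to $k!$.
\item Adjoining two linearly independent vectors of $\cS^\perp$ to a maximal CES $\cS$ gives dimension $D-N+2$. So the speculation in \cite{SS}, that all such double perturbations have infinitely many product vectors, follows from Theorem \ref{A}.
\end{enumerate}
\end{rem}

\section{Perturbations with a prescribed product index}\label{s3}

We construct $n$ forms with exactly $\tau$ common zeros on $X$. The starting point is a version of Bertini's theorem.

\begin{lemma}\label{bertini}
Let $Y$ be a reduced projective variety of pure dimension $e$. Let $G$ be a vector space of linear forms, with common zero set $B$ on $Y$. Suppose that the linear forms $f_1,\dots,f_e$ have no common zero on $B$. Then for general $(g_1,\dots,g_e)\in G^e$, the forms $f_s+g_s$ have exactly $\deg Y$ common zeros on $Y$, none of them in $B$.
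\end{lemma}
\begin{proof}
There is no common zero in $B$, because $g_s$ vanishes there. The set
\[
I=\{(y,g)\in(Y\setminus B)\times G^e:\ (f_s+g_s)(y)=0\text{ for all }s\}
\]
is an affine bundle over $Y\setminus B$, with fibres of codimension $e$ in $G^e$. So it has pure dimension $\dim G^e$. Its part over the singular locus of $Y$ has smaller dimension and misses the general fibre of $I\to G^e$. The remaining part is smooth, so by generic smoothness the general fibre is finite and reduced. Theorem \ref{B} now applies.
\end{proof}

\subsection{Bipartite set-up}
For $a,b\ge0$ and $0\le m\le a+b$, put
\[
Z(a,b,m)=\{([p],[q])\in\PP(P_a)\times\PP(P_b):\ \deg p+\deg q\le m\}.
\]
Its irreducible components are the varieties $\PP(P_i)\times\PP(P_{m-i})$ with $0\le i\le a$ and $0\le m-i\le b$. They have dimension $m$ and degrees $\binom mi$. Hence the degree $w(a,b,m)$ of $Z(a,b,m)$ is the number of words of length $m$ in two letters that use the first letter at most $a$ times and the second at most $b$ times. For $a,b,m\ge1$, this description gives
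\begin{align}
w(a,b,m)&=w(a-1,b,m-1)+w(a,b-1,m-1),\label{w1}\\
w(a,b-1,m-1)&\le w(a,b,m-1).\label{w2}
\end{align}

\begin{theorem}\label{bip}
For every integer $\tau$ with $1\le\tau\le w(a,b,m)$, there are $m$ bilinear forms on $P_a\times P_b$ with exactly $\tau$ common zeros on $Z(a,b,m)$.
\end{theorem}
\begin{proof}
We use induction on $m$, for all $a$ and $b$ together. For $m=0$ the variety is a point. Let $m\ge1$ and $Z=Z(a,b,m)$.

{\bf Case} $\tau\le w(a,b,m-1)$. The coefficient of $z^m$ in $pq$ is a bilinear form whose zero set on $Z$ is $Z(a,b,m-1)$. Adjoin it to $m-1$ forms given by the induction hypothesis.

{\bf Case} $\tau>w(a,b,m-1)$. Here $a,b\ge1$, since otherwise all the degrees equal $1$. Put $\tau'=\tau-w(a,b-1,m-1)$. By \eqref{w1} and \eqref{w2},
\[
1\le\tau'\le w(a-1,b,m-1).
\]
The set $Z'=Z\cap\{p(0)=0\}$ is the image of $Z(a-1,b,m-1)$ under the linear embedding $p\mapsto zp$. By induction, and after extending the forms to $P_a\times P_b$, we have $f_1,\dots,f_{m-1}$ with exactly $\tau'$ common zeros on $Z'$.

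Choose $c\in\C$ such that $q(c)\ne0$ at each of these zeros. The set $Z''=Z\cap\{q(c)=0\}$ is the image of $Z(a,b-1,m-1)$ under $q\mapsto(z-c)q$. Let $G$ consist of the forms $p(0)g(q)$ with $g$ linear. Its zero set on $Z''$ is $Z'\cap Z''$, where the $f_s$ have no common zero. By Lemma \ref{bertini} there are $g_s\in G$ such that the $f_s+g_s$ have exactly $w(a,b-1,m-1)$ common zeros on $Z''$, all outside $Z'$. On $Z'$ the forms have not changed.

Take $p(0)q(c)$ as the last form. Its zero set on $Z$ is $Z'\cup Z''$, so the total number of common zeros is $\tau'+w(a,b-1,m-1)=\tau$.
\end{proof}

For $m=a+b$ we have $Z(a,b,m)=\PP^a\times\PP^b$ and $w(a,b,m)=\binom{a+b}a$.

\subsection{Multipartite set-up}
To add a party, we map the earlier parties onto a single projective space and pull back a bipartite system of forms.

\begin{theorem}\label{multi}
For every integer $\tau$ with $1\le\tau\le\delta$, there are $n$ forms with exactly $\tau$ common zeros on $X$.
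\end{theorem}
\begin{proof}
We use induction on $k$, starting from the trivial case $k=1$, where $\delta=1$. Let $X'$ be the Segre variety of the first $k-1$ parties, with dimension $a$ and degree $\delta'$, and put $b=a_k$. Then $n=a+b$ and $\delta=\delta'\binom{a+b}a$. So we may write
\[
\tau=\tau'+(m-1)\delta',\qquad 1\le\tau'\le\delta',\quad 1\le m\le\binom{a+b}a .
\]
Take forms $f_1,\dots,f_a$ with exactly $\tau'$ common zeros on $X'$, and a form $f_0$ that vanishes at none of them. Then
\[
f=(f_0:\cdots:f_a):X'\to\PP^a
\]
is a linear projection without base points, and hence a finite surjective map of degree $\delta'$. Its fibre over $o=(1:0:\cdots:0)$ has $\tau'$ points. Its fibres over a dense open set $\Omega\subset\PP^a$ have $\delta'$ points.

By Theorem \ref{bip} there are bilinear forms $F_1,\dots,F_n$ with exactly $m$ common zeros $(u_i,v_i)$ on $\PP^a\times\PP(\cH_k)$. The $u_i$ are distinct, because two zeros with the same first coordinate would give a line of zeros. After a linear change of the first variable, $u_1=o$. The stabiliser of $o$ in $\mathrm{GL}_{a+1}$ is irreducible and acts transitively on $\PP^a\setminus\{o\}$. A general element of it therefore moves all of $u_2,\dots,u_m$ into $\Omega$, and we make this change too.

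The functions $F_s\big((f_0(y),\dots,f_a(y)),v\big)$ are forms on $\cH$. Their common zero set on $X$ is the disjoint union of the sets $f^{-1}(u_i)\times\{v_i\}$. It has $\tau'+(m-1)\delta'=\tau$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A perturbation of a maximal CES has codimension $n$ and contains a product vector. By Theorem \ref{B}, its product index lies between $1$ and $\delta$ if it is finite.

Conversely, let $T$ be the common kernel of the forms in Theorem \ref{multi}. It contains exactly $\tau$ product vectors, and $\dim T\ge D-n$. By Theorem \ref{A}, $\dim T=D-n=D-N+1$.

Let $x_1\otimes\cdots\otimes x_k$ be one of the product vectors. For each $j$, choose a functional $\varphi_j$ on $\cH_j$ that is non-zero on the $j$-th factors of all $\tau$ of them. Let $g_j$ be an invertible operator that takes $x_j$ to $\ket0$ and $\ker\varphi_j$ onto $\ket0^\perp$. Then $T'=(g_1\otimes\cdots\otimes g_k)T$ has product index $\tau$ and contains $\ket\xi=\ket{0\cdots0}$. None of its product vectors is orthogonal to $\ket\xi$. Hence $\cS=T'\cap\ket\xi^\perp$ is a CES of dimension $D-N$, and $T'=\cS+\C\ket\xi$.
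\end{proof}

\section{The product index in a given dimension}\label{s4}

The idea for Theorem \ref{main2} is to detect each isolated product vector with only $t-1$ minors, arranged in Young diagrams. There are few such arrangements, and each of them detects few vectors.

\subsection{Equations arranged in a Young diagram}
We identify a partition $\lambda$ with its set of cells $(i,j)$, $1\le j\le\lambda_i$. Let $\sigma(\lambda)$ be the number of partitions contained in $\lambda$, including the empty one. The first lemma rests on the known lattice path formula for the degree of a ladder determinantal variety (see \cite{CN}). We prove the inequality that we need.

\begin{lemma}\label{ladder}
Let $\alpha_i,\beta_j,m_{ij}$ be affine functions on an affine space $\Lambda$. The solution set of the equations $m_{ij}=\alpha_i\beta_j$, $(i,j)\in\lambda$, has degree at most $\sigma(\lambda)$.
\end{lemma}
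\begin{proof}
Let $\lambda$ have $p$ rows and $q$ columns. Let $Y$ be the variety defined by the same equations in independent variables; it is irreducible of dimension $p+q$. The solution set is affinely isomorphic to the intersection of $\Lambda\times Y$ with the graph of an affine map. By Theorem \ref{C} it is enough to show $\deg Y\le\sigma(\lambda)$.

Form $\lambda^+$ from $\lambda$ by adding the cells $(i,0)$, $0\le i\le p$, and $(0,j)$, $0\le j\le q$. The homogeneous coordinate ring of the projective closure of $Y$ is generated by the monomials $u_iv_j$ with $(i,j)\in\lambda^+$. Consider a product of $h$ generators. If two of its cells $(i,j)$ and $(i',j')$ have $i<i'$ and $j<j'$, replace them by $(i,j')$ and $(i',j)$. These cells lie in $\lambda^+$, the product is unchanged, and the sum of $ij$ over the cells decreases.

When no replacement is possible, all the cells lie on a path in $\lambda^+$ from $(0,q)$ to $(p,0)$ whose steps raise $i$ or lower $j$ by one. Such a path has $p+q+1$ cells. It is determined by the columns $\mu_1\ge\cdots\ge\mu_p$ in which it enters the rows $1,\dots,p$, and $\mu_i\le\lambda_i$. So the Hilbert function at $h$ is at most $\sigma(\lambda)\binom{h+p+q}{p+q}$. Comparing leading terms gives the claim.
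\end{proof}

The second lemma is a simple case of the Borel invariance of generic initial spaces \cite[\S15.9]{Ei}.

\begin{lemma}\label{shape}
Let $K\subset E\otimes F$ be a subspace of dimension $r$. There is a partition $\lambda$ of $r$ such that, for general bases $(e_i)$ of $E^*$ and $(f_j)$ of $F^*$, the functionals $e_i\otimes f_j$, $(i,j)\in\lambda$, restrict to a basis of $K^*$.
\end{lemma}
\begin{proof}
Let $R_i\subset K^*$ be the restriction of $e_i\otimes F^*$. For a general basis $(e_i)$, the sum of any $i$ of these spaces has the same dimension $\rho_i$. Submodularity of dimension gives $\rho_{i+1}+\rho_{i-1}\le2\rho_i$. So the numbers $\lambda_i=\rho_i-\rho_{i-1}$ form a partition of $r$.

The map $f\mapsto e_i\otimes f$ takes $F^*$ onto $(R_1+\cdots+R_i)/(R_1+\cdots+R_{i-1})$. Hence it takes the first $\lambda_i$ members of a general basis to a basis of this quotient. This gives one pair of bases with the required property. The property is the non-vanishing of a determinant, so it holds for general pairs.
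\end{proof}

\subsection{Cuts near an isolated product vector}
Let $\dim T=r+1$. We may assume $r\ge1$. Let $\Gamma$ be the finite set of isolated product vectors in $T$. Choose functionals $\varphi_j$ on $\cH_j$ such that $\varphi=\bigotimes_j\varphi_j$ vanishes at no point of $\Gamma$. We regard $\Gamma$ as a subset of the $r$-dimensional affine space
\[
\Lambda=\{y\in T:\varphi(y)=1\}.
\]

A \emph{cut} is a subset $A\subset\{1,\dots,k\}$, possibly empty or full. It \emph{splits} a set $J$ if $J$ meets both $A$ and $A^c$. Put
\[
\cH_A=\bigotimes_{j\in A}\cH_j,\qquad \varphi_A=\bigotimes_{j\in A}\varphi_j,\qquad E_A=\ker\varphi_A .
\]
For $y\in\cH$, let $y_A\in\cH_A$ be the contraction of $y$ with $\varphi_{A^c}$. On the hyperplane $\varphi(y)=1$ define
\[
\Sigma_A(y)=y-y_A\otimes y_{A^c}\in E_A\otimes E_{A^c},\qquad
\nu(y)=y-y_{\{1\}}\otimes\cdots\otimes y_{\{k\}}.
\]
Each $\Sigma_A$ vanishes at product vectors, and $\nu$ vanishes exactly at product vectors. The values of $\nu$ lie in
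\[
\mathcal N=\{\eta\in\cH:\eta_{\{j\}}=0\text{ for all }j\}.
\]
Extend $e\in E_A^*$ and $f\in E_{A^c}^*$ to $\cH_A$ and $\cH_{A^c}$. Then
\begin{equation}\label{minor}
(e\otimes f)(\Sigma_A(y))=(e\otimes f)(y)-e(y_A)f(y_{A^c}),
\end{equation}
which has the shape considered in Lemma \ref{ladder}.

Fix $x=x_1\otimes\cdots\otimes x_k\in\Gamma$, with $\varphi_j(x_j)=1$. The splittings $\cH_j=\C x_j\oplus\ker\varphi_j$ give $\cH=\bigoplus_J\cH^J_x$, where $J$ is the set of parties at which $\ker\varphi_j$ is chosen. We have $\mathcal N=\bigoplus_{|J|\ge2}\cH_x^J$.

The differential of $\Sigma_A$ at $x$ is $\eta\mapsto\eta-\eta_A\otimes x_{A^c}-x_A\otimes\eta_{A^c}$ on $\ker\varphi$. It is the projection $\pr_{x,A}$ onto the sum of those $\cH^J_x$ for which $A$ splits $J$. The vector $y-\nu(y)$ is a product vector at distance $O(\|y-x\|)$ from $x$. Comparing the values of $\Sigma_A$ at $y$ and at $y-\nu(y)$ therefore gives
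\begin{equation}\label{est}
\Sigma_A(y)=\pr_{x,A}\nu(y)+O\big(\|y-x\|\,\|\nu(y)\|\big)\qquad(y\to x).
\end{equation}

The point $x$ may be a multiple zero of $\nu|_\Lambda$. To allow for this we use deformation to the normal cone \cite[Chapter 5]{Fu}. For a polynomial map $\Phi$ from $\Lambda$ to a vector space $W$, let
\[
G_\Phi=\overline{\{(y,\varepsilon,\Phi(y)/\varepsilon):y\in\Lambda,\ \varepsilon\ne0\}}\subset\Lambda\times\C\times W .
\]
The Zariski and Euclidean closures agree here. The variety $G_\Phi$ is irreducible of dimension $r+1$, and its points $(y,\varepsilon,w)$ satisfy $\Phi(y)=\varepsilon w$. Every component of $G_\Phi\cap\{\varepsilon=0\}$ has dimension $r$.

Take $\Phi=\nu$, and choose a component of $G_\nu\cap\{\varepsilon=0\}$ through $(x,0,0)$. Since $x$ is an isolated zero of $\nu$ on $\Lambda$, this component equals $\{x\}\times\{0\}\times C_x$, where $C_x\subset\mathcal N$ is irreducible of dimension $r$. We fix a smooth point of $C_x$, and let $K_x\subset\mathcal N$ be the tangent space there. Thus $\dim K_x=r$.

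\begin{lemma}\label{detect}
Let $\Phi:\Lambda\to\C^r$ have components of the form $(e\otimes f)\circ\Sigma_A$, where $A,e,f$ may vary with the component. Let $L_x:\mathcal N\to\C^r$ have the corresponding components $(e\otimes f)\circ\pr_{x,A}$. Let $\Gamma'$ be the set of $x\in\Gamma$ for which $L_x$ is injective on $K_x$. Then for some $v\in\C^r$, the equation $\Phi(y)=v$ has at least $\#\Gamma'$ isolated solutions in $\Lambda$.
\end{lemma}
\begin{proof}
Let $x\in\Gamma'$ and $c\in C_x$. There are $y_l\to x$ and non-zero $\varepsilon_l\to0$ with $\nu(y_l)/\varepsilon_l\to c$. By \eqref{est}, $\Phi(y_l)/\varepsilon_l\to L_xc$. So $(x,0,L_xc)\in G_\Phi$. As $L_x$ maps $K_x$ onto $\C^r$, the set $L_x(C_x)$ is dense in $\C^r$. Hence
\[
\{x\}\times\{0\}\times\C^r\subset G_\Phi\qquad\text{for every }x\in\Gamma'.
\]

Consider the projection $\psi:G_\Phi\to\C\times\C^r$. The set $G_\Phi\cap\{\varepsilon=0\}$ has dimension at most $r$, so the fibre $\psi^{-1}(0,w)$ is finite for general $w$. It contains all the points $(x,0,w)$ with $x\in\Gamma'$. Apply Theorem \ref{D} in disjoint neighbourhoods of these points. For small $\varepsilon\ne0$, each neighbourhood contains an isolated point of $\psi^{-1}(\varepsilon,w)$. This fibre is isomorphic to the solution set of $\Phi(y)=\varepsilon w$, so $v=\varepsilon w$ works.
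\end{proof}

\subsection{A weighted count}
Let $A_1,\dots,A_\ell$ be cuts such that every $J$ with $|J|\ge2$ is split by at least one of them. Put $K_x^0=K_x$ and
\[
K_x^s=K_x^{s-1}\cap\ker\pr_{x,A_s},\qquad r_s(x)=\dim K_x^{s-1}-\dim K_x^s .
\]
Then $K_x^\ell=0$, and so $\sum_sr_s(x)=r$.

\begin{lemma}\label{weighted}
For all positive numbers $\theta_1,\dots,\theta_\ell$,
\[
\sum_{x\in\Gamma}\exp\Big(-\sum_s\theta_sr_s(x)\Big)\le\exp\Big(\frac{2\pi^2}3\sum_s\frac1{\theta_s}\Big).
\]
\end{lemma}
\begin{proof}
For each $s$, choose bases $(e^s_i)$ of $E_{A_s}^*$ and $(f^s_j)$ of $E_{A_s^c}^*$ that satisfy Lemma \ref{shape} for all of the finitely many spaces $\pr_{x,A_s}(K_x^{s-1})$, $x\in\Gamma$. This attaches to $x$ a partition $\lambda^s$ of $r_s(x)$. Call $(\lambda^1,\dots,\lambda^\ell)$ the \emph{type} of $x$.

Fix a type, and let $\Phi$ have the $r$ components
\[
(e^s_i\otimes f^s_j)\circ\Sigma_{A_s},\qquad 1\le s\le\ell,\quad (i,j)\in\lambda^s .
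\]
Let $x$ have this type. If $\eta\in K_x^{s-1}$ is killed by the $s$-th group of components of $L_x$, then $\pr_{x,A_s}\eta=0$, and so $\eta\in K_x^s$. Hence $L_x$ is injective on $K_x$.

By \eqref{minor}, every fibre of $\Phi$ is an intersection of $\ell$ sets as in Lemma \ref{ladder}; the constants are absorbed into the $m_{ij}$. By Theorem \ref{C}, it has at most $\prod_s\sigma(\lambda^s)$ isolated points. By Lemma \ref{detect}, at most $\prod_s\sigma(\lambda^s)$ points of $\Gamma$ have the given type.

Summing over types bounds the left-hand side by $\prod_sF(\theta_s)$, where
\[
F(\theta)=\sum_\lambda\sigma(\lambda)e^{-\theta|\lambda|}
\le\sum_{\mu\subset\lambda}e^{-\theta(|\lambda|+|\mu|)/2}
\le\Big(\sum_\lambda e^{-\theta|\lambda|/2}\Big)^2 .
\]
Euler's product for partitions gives the classical estimate
\[
\log\sum_\lambda e^{-u|\lambda|}=\sum_{m\ge1}\frac1{m(e^{mu}-1)}\le\frac{\pi^2}{6u}\qquad(u>0).
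\]
Thus $\log F(\theta)\le2\pi^2/(3\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\theta=\pi\sqrt{2/(3r)}$.

{\bf Case} $k=2$. Take $\ell=1$, $A_1=\{1\}$ and $\theta_1=\theta$. Lemma \ref{weighted} gives
\[
\log\#\Gamma\le r\theta+\frac{2\pi^2}{3\theta}=2\pi\sqrt{2r/3}.
\]

{\bf General case.} Let $A_1,A_2,\dots$ be independent, uniformly random cuts. One such cut fails to split a given $J$ with $|J|\ge2$ with probability $2^{1-|J|}\le\frac12$. So almost surely some initial segment splits every such $J$, and $K_x^s=0$ from then on.

Fix $x\in\Gamma$ and a basis of $\mathcal N$ adapted to the summands $\cH^J_x$. Choose $r$ coordinate functionals of this basis that are linearly independent on $K_x$, and let them belong to the summands indexed by $J_1,\dots,J_r$. These choices do not depend on the cuts. The $i$-th coordinate vanishes on $K_x^s$ whenever one of $A_1,\dots,A_s$ splits $J_i$. So $\dim K_x^s$ is at most the number of $J_i$ not yet split, and
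\[
\mathbb E\dim K_x^s\le r\,2^{-s}.
\]

Put $\theta_0=0$, $\theta_s=2^{s/2}\theta$ for $s\ge1$, and $\kappa=\sum_{s\ge1}2^{-s/2}=1+\sqrt2$. Summation by parts gives
\[
\mathbb E\sum_{s\ge1}\theta_sr_s(x)
=\sum_{s\ge0}(\theta_{s+1}-\theta_s)\,\mathbb E\dim K_x^s
\le r\sum_{s\ge1}\theta_s2^{-s}=\kappa r\theta .
\]
Also $\sum_{s\ge1}1/\theta_s=\kappa/\theta$. Taking expectations in Lemma \ref{weighted} and using Jensen's inequality, we obtain
\[
\#\Gamma\cdot e^{-\kappa r\theta}\le\exp\Big(\frac{2\pi^2\kappa}{3\theta}\Big).
\]
Hence $\log\#\Gamma\le2\pi\kappa\sqrt{2r/3}$, as claimed.
\end{proof}

\subsection{Possible pairs of dimension and product index}
Let $\tau_{\max}(t)$ be the largest product index of a $t$-dimensional QCES. Let $t_{\min}(\tau)$ be the least dimension of a QCES of product index exactly $\tau$. Both range over all multipartite systems.

\begin{cor}\label{growth}
Let $t\ge2$ and $a=\lfloor\sqrt{t-1}\rfloor$. Every integer from $1$ to $\binom{2a}a$ is the product index of a bipartite QCES of dimension $t$. Moreover, as $t\to\infty$ and $\tau\to\infty$,
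\begin{gather*}
(2\log2-o(1))\sqrt t\le\log\tau_{\max}(t)\le\gamma\sqrt{t-1},\\
1+\gamma^{-2}(\log\tau)^2\le t_{\min}(\tau)\le\big(\tfrac14+o(1)\big)(\log_2\tau)^2 .
\end{gather*}
\end{cor}
\begin{proof}
Theorem \ref{main1} for $\C^{a+1}\otimes\C^{a+1}$ gives each stated index in a subspace $T$ of dimension $a^2+1$. Enlarge both local spaces. In the tensor product of the two new summands, choose a CES $\cS$ of dimension $t-a^2-1$. Schmidt rank is additive on block diagonal matrices, so $T\oplus\cS$ has the same product vectors as $T$. The inequalities now follow from $\binom{2a}a\ge4^a/(2a+1)$ and Theorem \ref{main2}.
\end{proof}

\section{Conclusion}
Perturbations of maximal completely entangled subspaces realise every product index that B\'ezout's theorem allows, in every multipartite system. This completes the classification of their triples $(D,t,\tau)$ begun in \cite{SS}. Over all subspaces of dimension $t$, the logarithm of the largest finite index has order $\sqrt t$, however many parties there are.

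We have not determined the constant in front of $\sqrt t$. For bipartite systems our bounds are $2\log2>1.38$ and $2\pi\sqrt{2/3}<5.14$. We expect the lower value to be the correct one, and ask whether $\tau_{\max}(a^2+1)=\binom{2a}a$ for every $a$.

\end{document}
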